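\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof That Five Events Govern the Collapse of\\ Farthest Voronoi Diagrams of Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The farthest Voronoi diagram of lines in three dimensions can be swept inwards by the level sets of the farthest distance. Papadopoulou, Suderland, and Wang showed that the map carried by these level sets changes only by five types of events. We give a short, self-contained proof of their theorem.

The proof rests on one observation: the center of a sphere has at least two positive barycentric coordinates with respect to points on that sphere. It follows that, near an event, the body enclosed by the level set is either a wedge with a bevelled ridge or a shrinking pyramid. All five events can be read off from these two shapes. The argument also covers degenerate critical points, and it needs no condition on the directions of the lines beyond skewness.
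\end{abstract}

\section{Introduction}

The farthest Voronoi diagram of a set of sites divides space according to which site is farthest away. For lines in $\R^3$ its faces are curved, and already the diagrams of three and of four lines require a long analysis~\cite{ELLS,PW}. Its unbounded features are better understood~\cite{BPS}. This suggests building the diagram from infinity inwards, as is done for segments in the plane~\cite{ADK}.

Papadopoulou, Suderland, and Wang~\cite{PSW} developed this idea into the \emph{collapse process}. Their main theorem states that the front of the process, called the \emph{shrinking map}, changes only by \emph{deletion}, \emph{swap}, \emph{local minimum}, \emph{local maximum}, and \emph{terminal} events. Their proof works by exclusion. From the ray property of~\cite{BPS} they deduce that faces cannot appear, cannot merge, and cannot acquire holes. A transversality argument rules out a ``touch event'', a separate lemma treats the terminal event, and a case analysis goes through the changes that remain. We know of no other proof.

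\subparagraph*{Contribution.}
We derive the events directly, so that none of these steps is needed. The triangle inequality (Lemma~\ref{lem:weights}) shows that, at every event but the last, the body enclosed by the map is given in suitable local coordinates by
\[
 s_1\ge 0,\qquad s_2\ge 0,\qquad s_1+s_2\ge \lambda-\rho(z),
\]
with $z\geq0$ in addition at a Voronoi vertex. Here $\lambda$ is the sweep parameter and $\rho$ is the distance along a trisector. The four non-terminal events correspond to $\rho$ having a minimum or a maximum at $0$, on a line or on a half-line. At the last event the body is a pyramid.

We also prove two facts that are not argued separately in~\cite{PSW}: the events are finite in number, and nothing changes away from them. This is the purpose of Lemmas~\ref{lem:two} and~\ref{lem:flow}.

The method is that of Morse theory, and the general ideas are not new. Normal forms for maxima of smooth functions appear in~\cite{JP,APS}. Closest to ours are those of Bogaevsky~\cite[Table~1]{Bog} for generic transitions of shocks; they include the nondegenerate versions of our local pictures, and he too uses convexity to forbid some transitions. For point sites, Siersma~\cite{Sie} detects critical points by the position of a center relative to its contact points. The weights used below are, up to normalization, the determinants of~\cite[Section~4]{PSW}, where their signs are restricted by appeal to the completeness theorem; we argue in the opposite direction. The change of coordinates and the flow are adapted from Milnor~\cite[Sections~2 and~3]{Mil}. No result of these works is assumed.

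\section{Preliminaries}

Let $L=\{\ell_1,\dots,\ell_n\}$, $n\ge 2$, be a set of lines in $\R^3$, and let $d_i(x)$ be the distance from $x$ to $\ell_i$. The function $d_i$ is convex. Off $\ell_i$ it is real analytic, and its gradient is the unit vector pointing from the closest point of $\ell_i$ to $x$. A \emph{bisector} (resp.\ \emph{trisector}) is the set on which two (resp.\ three) of these functions agree. We call their shared value the \emph{common distance}.

Of the general position assumptions in~\cite{PSW} we use only three: the lines are pairwise skew, no sphere touches four lines in coplanar points, and no sphere touches five lines. Three distinct points of a sphere are never collinear, so these assumptions give:
\begin{equation}\label{eq:gp}
 \text{the points at which a sphere touches lines of $L$ are affinely independent.}
\end{equation}

The next lemma is the only computation with lines. The description of the bisector is standard, and the second item can also be deduced from the analysis of trisectors in~\cite{ELLS}. We give a direct proof.

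\begin{lemma}\label{lem:two}
\begin{enumerate}
\item On a bisector, the common distance has exactly one critical point, and it is a nondegenerate minimum.
\item On a trisector, the common distance is not constant along any arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the shortest segment between $\ell_1$ and $\ell_2$ have length $2h$ and midpoint $m_{12}$. In suitable affine coordinates centered at $m_{12}$ we have $d_1^2=a^2+(c-h)^2$ and $d_2^2=b^2+(c+h)^2$. The bisector is the graph $c=(a^2-b^2)/4h$, and on it the squared common distance is
\[
 h^2+\frac{a^2+b^2}{2}+\frac{(a^2-b^2)^2}{16h^2}.
\]
This function has a nondegenerate minimum at the origin and a positive radial derivative elsewhere, which proves item~1. It also shows that, for $r>h$, the set $C_{12}=\{d_1=d_2=r\}$ is a single closed analytic curve. The centroid of $C_{12}$ is $m_{12}$, the only common fixed point of the three half-turns that preserve $\ell_1\cup\ell_2$.

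Suppose that $d_1=d_2=d_3=r$ along an arc. By analyticity, $d_3=r$ on all of $C_{12}$ and $d_2=r$ on all of $C_{13}$. Hence $C_{12}=C_{13}$, and so $m_{12}=m_{13}$. The reflection in this point of its closest point on $\ell_1$ then lies on both $\ell_2$ and $\ell_3$, although these lines are skew.
\end{proof}

\section{The Collapse Process and Its Five Events}

We keep the terminology of~\cite{PSW}. The \emph{priority} of a point $x$ is $\pi(x)=\max_i d_i(x)$, and its \emph{label} is the set of lines attaining this maximum. Since the lines are skew, $\pi$ is positive and the convex sets $K_\lambda=\{\pi\le\lambda\}$ are compact. The \emph{shrinking map} is the labelled set $M_\lambda=\{\pi=\lambda\}=\partial K_\lambda$. Its faces, edges, and vertices are the connected pieces labelled by one, two, and three lines, respectively. The collapse process follows $M_\lambda$ as $\lambda$ decreases.

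\subsection{The Events}

The five events are the following local changes.
\begin{description}
\item[Deletion.] A face with three edges contracts to a point.
\item[Swap.] An edge contracts and is replaced by an edge between the other two faces at its ends.
\item[Local minimum.] A face with two edges contracts to a point.
\item[Local maximum.] Two edges of a face touch and cut it, and the faces beyond them get a common edge.
\item[Terminal event.] The map consists of two faces, and it contracts to a point.
\end{description}
The process may also end with a deletion event (see~\cite[Section~6.2]{PSW}) or with a local minimum event. The map then consists of four triangles or of three two-sided faces, which all contract together.

\begin{theorem}[Completeness of the event list~\cite{PSW}]\label{thm:main}
Let $L$ be in general position. There is a finite set of \emph{event points} with the following properties.
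\begin{enumerate}
\item If no event point has its priority in $[\lambda_1,\lambda_2]$, then there is a label-preserving homeomorphism from $M_{\lambda_1}$ to $M_{\lambda_2}$.
\item When $\lambda$ passes an event priority, the map changes only at the event points of that priority, and at each of them the change is one of the five events.
\end{enumerate}
Deletion and swap events occur at Voronoi vertices. Local minimum and local maximum events occur at the corresponding extrema of the common distance on a trisector. A terminal event can only be the last event.
\end{theorem}

General position does not require the event priorities to be distinct, which is why item~2 treats each event point separately.

\subsection{Proof of Completeness}

We choose coordinates in which the labels are trivial, simplify $\lambda$ in these coordinates, and read off the events.

\subparagraph*{Slack coordinates.}
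On $\R^4$, with points $(x,\lambda)$, define the \emph{slacks} $s_i=\lambda-d_i(x)$. Then $K_\lambda$ is the slice at height $\lambda$ of the set $E=\{s_1,\dots,s_n\ge0\}$. We identify $x\in\R^3$ with $(x,\pi(x))\in\partial E$. The label of $x$ records which slacks vanish there.

Fix a point $p$, say with label $\{\ell_1,\dots,\ell_k\}$, and put $g_i=\nabla d_i(p)$. The sphere of radius $\pi(p)$ about $p$ touches these lines at the points $q_i=p-\pi(p)g_i$. By~\eqref{eq:gp}, we have $k\le4$ and the gradients $\nabla s_i=(-g_i,1)$, $i\le k$, are linearly independent. So we can add $4-k$ \emph{free} coordinates to $s_1,\dots,s_k$ and obtain an analytic chart of $\R^4$ centered at $p$. We take the chart so small that all other slacks are positive on it. In the chart, $E$ is given by $s_1,\dots,s_k\ge0$, and $\lambda$ is an analytic function.

Call $p$ \emph{critical} if the derivatives of $\lambda$ in all free coordinates vanish at $p$. In particular, Voronoi vertices ($k=4$) are critical. Equivalently, $\nabla\lambda=\sum_i\mu_i\nabla s_i$ at $p$, where $\mu_i=\partial\lambda/\partial s_i(p)$. This equation says
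\begin{equation}\label{eq:weights}
 \sum_{i\le k}\mu_i=1,\qquad \sum_{i\le k}\mu_i g_i=0 .
\end{equation}
Thus $p$ is critical exactly when it lies in the affine hull of the $q_i$, and the \emph{weights} $\mu_i$ are its barycentric coordinates.

\begin{lemma}\label{lem:weights}
A critical point $p$ has at least two positive weights. If it has no negative weight, then $p$ minimizes $\pi$.
\end{lemma}

\begin{proof}
Some weight is positive. If $\mu_1$ were the only one, then~\eqref{eq:weights} would give
\[
 \mu_1=\|\mu_1g_1\|\le\sum_{i>1}|\mu_i|=\mu_1-1 .
\]
If no weight is negative, then $\sum_i\mu_id_i$ is a convex lower bound for $\pi$. At $p$ it has value $\pi(p)$ and gradient zero.
\end{proof}

The critical points with a given label form a discrete set. Indeed, there are none for $k=1$ by Lemma~\ref{lem:weights}; they are isolated for $k=2,3$ by Lemma~\ref{lem:two} and analyticity; and for $k=4$ the slacks are coordinates. This set is also semialgebraic, and a semialgebraic set has finitely many connected components~\cite[Section~2.4]{BCR}. Hence there are finitely many critical points.

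\subparagraph*{The normal form.}
Let $p$ be critical. Number the lines so that $\mu_1,\mu_2>0$. Choose $\mu_3$ negative if possible, and otherwise nonzero if possible. Write the coordinates as $(s_1,s_2,y,z)$, where $y=s_3$ if $k\ge3$, and $z=s_4$ if $k=4$.

\begin{proposition}\label{prop:normal}
After a change of coordinates near $p$ that preserves the sign of every slack, the following hold.
\begin{enumerate}
\item[(a)] If some weight is negative, then $\lambda=s_1+s_2-s_3+\rho(z)$. Here $\rho$ is the common distance on the trisector of $\ell_1,\ell_2,\ell_3$, and $\rho'(z)\ne0$ for $z\neq0$. The change of coordinates is analytic.
\item[(b)] Otherwise, $\lambda=\pi(p)+s_1+s_2+|y|+|z|$ on $E$. The change of coordinates is a local homeomorphism of $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j=3$ if there is a third nonzero weight, and $j=2$ if not. By Taylor's formula,
\[
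 \lambda=\lambda|_{s_1=\dots=s_j=0}+a_1s_1+\dots+a_js_j
\]
with analytic functions $a_i$ such that $a_i(p)=\mu_i\ne0$. Take $|a_i|s_i$ as the new coordinate $s_i$, for $i\le j$. This turns each $a_i$ into the sign of $\mu_i$. For $j=3$ we get $\lambda=s_1+s_2\pm s_3+\rho(z)$. The function $\rho$ is analytic and, by Lemma~\ref{lem:two}, not constant. So $\rho'(z)\ne0$ for small $z\ne0$, which proves~(a).

In case~(b) we now have $\lambda=\pi(p)+s_1+s_2+f(y,z)$ with $f(0)=0$. Near the origin, $f$ increases strictly along every ray from the origin that lies in $E$. For $j=3$ this holds because $f=s_3+\rho(z)-\rho(0)$ and $p$ minimizes $\pi$. For $j=2$, the function $\pi(p)+f$ is the common distance on a bisector and has zero gradient at $p$, so it has a nondegenerate minimum there by Lemma~\ref{lem:two}. The rescaling $(y,z)\mapsto f(y,z)\,(y,z)/(|y|+|z|)$ of these rays turns $f$ into $|y|+|z|$.
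\end{proof}

\subparagraph*{The wedge.}
In case~(a), eliminate $s_3$. Near $p$, the body $K_\lambda$ becomes
\[
 s_1\ge0,\qquad s_2\ge0,\qquad s_1+s_2\ge\lambda-\rho(z),
\]
where the three equalities give the faces $1$, $2$, and $3$. If $k=4$, there is the further condition $z\ge0$, and face~$4$ lies in the plane $z=0$. This is a wedge whose ridge is the $z$-axis. Face~$3$ bevels the ridge exactly where $\rho(z)<\lambda$, and faces $1$ and $2$ share an edge exactly where $\rho(z)>\lambda$; see Figure~\ref{fig:wedge}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
 \fill[gray!20] (0,2)--(0,0.9)--(0.9,0)--(2,0)--(2,2)--cycle;
 \draw[very thick] (0,2)--(0,0.9)--(0.9,0)--(2,0);
 \node at (-0.25,1.45) {$1$};
 \node at (1.45,-0.25) {$2$};
 \node at (0.25,0.25) {$3$};
 \node at (1,-0.85) {$\rho(z)<\lambda$};
 \begin{scope}[xshift=4.5cm]
  \fill[gray!20] (0,0) rectangle (2,2);
  \draw[very thick] (0,2)--(0,0)--(2,0);
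  \node at (-0.25,1) {$1$};
  \node at (1,-0.25) {$2$};
  \node at (1,-0.85) {$\rho(z)>\lambda$};
 \end{scope}
\end{tikzpicture}
\caption{Cross-sections of $K_\lambda$ at a fixed value of $z$.}\label{fig:wedge}
\end{figure}

Since $\rho$ is strictly monotone on each side of $0$, there are just five possibilities. They are listed in Table~\ref{tab:events}. We call the points of its last row \emph{inflection points}. All other critical points are the \emph{event points}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|>{\raggedright\arraybackslash}p{3.9cm}|>{\raggedright\arraybackslash}p{3.9cm}|l}
$k$ & $\rho$ near $0$ & $\lambda$ just above $\pi(p)$ & $\lambda$ just below $\pi(p)$ & Event\\ \hline\hline
4 & increasing on $z\ge0$ & face 3 is a triangle next to faces 1, 2, 4 & faces 1, 2, 4 meet at a vertex & deletion\\ \hline
4 & decreasing on $z\ge0$ & faces 3 and 4 share an edge & faces 1 and 2 share an edge instead & swap\\ \hline
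3 & minimum & face 3 has two edges, with faces 1 and 2 & faces 1 and 2 meet along the whole ridge & local minimum\\ \hline
3 & maximum & face 3 is a band between faces 1 and 2 & an edge of faces 1 and 2 interrupts the band & local maximum\\ \hline
3 & monotone & faces 1, 2, 3 meet at a vertex & the same & none
\end{tabular}
\caption{The shrinking map near a critical point with a negative weight.}\label{tab:events}
\end{table}

\subparagraph*{The pyramid.}
In case~(b), the point $p$ minimizes $\pi$, so the map is empty below $\pi(p)$. For $\lambda=\pi(p)+\eps$, eliminate $s_2$. Near $p$, the body $K_\lambda$ becomes the square pyramid
\[
 s_1\ge0,\qquad s_1+|y|+|z|\le\eps,
\]
cut by $y\ge0$ if $k\ge3$ and also by $z\ge0$ if $k=4$. For small $\eps$ this is all of $K_\lambda$, because $K_\lambda$ is connected. The base is face~$1$, the slanted sides together form face~$2$, and the cuts are faces $3$ and~$4$. So for $k=2$ the map has two faces, for $k=3$ it has three two-sided faces, and for $k=4$ it is a tetrahedron. As $\eps\to0$ it contracts to $p$. The process ends with a terminal, a local minimum, or a deletion event, respectively.

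\subparagraph*{Away from the event points.}
It remains to show that nothing else happens. This is the usual flow argument.

\begin{lemma}\label{lem:flow}
Let $c\in\R$, and let $N\subseteq\R^3$ be an open set containing all event points of priority~$c$. Then there are $\eps>0$, a set $X\subseteq M_c$, and a continuous family of label-preserving embeddings $h_\lambda\colon X\to M_\lambda$, $|\lambda-c|\le\eps$, such that $h_c$ is the inclusion and $h_\lambda(X)\supseteq M_\lambda\setminus N$.
\end{lemma}

\begin{proof}
Every point that is not an event point has a chart with a free coordinate $z$ such that $\partial\lambda/\partial z>0$, except that in the chart of an inflection point this derivative vanishes on $z=0$. Choose the charts of the finitely many inflection points pairwise disjoint. Glue the fields $\partial/\partial z$ by a smooth partition of unity into a vector field $v$.

Each of the glued fields is tangent to all hypersurfaces $s_i=0$, and so is $v$. Hence the flow of $v$ preserves $\partial E$ and all labels. Moreover, $v\lambda\ge0$. Where $v\lambda=0$, only the field of one inflection chart contributes, so $z=0$ and $vz=1$ there. These two equations cannot both hold along an arc of a trajectory. Thus $\lambda$ increases strictly along every trajectory.

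Choose $\delta>0$ so that the compact set $Z=\{|\pi-c|\le\delta\}\setminus N$ contains no event point. By compactness, there is $\eps\in(0,\delta]$ such that $\lambda$ changes by at least $2\eps$ in each direction along the trajectory of every point of $Z$. So the trajectories through the points of $Z$ with $|\pi-c|\le\eps$ cross each $M_\lambda$, $|\lambda-c|\le\eps$, exactly once. Let $X$ be the set where they cross $M_c$, and let $h_\lambda$ follow them to $M_\lambda$. Strict monotonicity makes the crossing times continuous, so the maps $h_\lambda$ and their inverses are continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c$ is not an event priority, apply Lemma~\ref{lem:flow} with $N=\emptyset$. Then each $h_\lambda$ is a label-preserving homeomorphism from $M_c$ onto $M_\lambda$. Finitely many of the resulting intervals cover $[\lambda_1,\lambda_2]$, which proves item~1. If $c$ is an event priority, the lemma shows that the map does not change outside an arbitrarily small neighborhood of the event points of priority~$c$. Near each of these points it is described by the wedge or by the pyramid. This proves item~2 and the remaining claims.
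\end{proof}

\section{Consequences and Related Aspects}

\subsection{Recognizing an Event}

The weights also give the three-dimensional descriptions of the events found in~\cite[Sections~4 and~5]{PSW}.

\begin{corollary}
At a local minimum or local maximum event, the three tangency points lie on a great circle. A Voronoi vertex whose weights are all nonzero is a swap event if two weights are negative, a non-final deletion event if one is negative, and a final deletion event if none is.
\end{corollary}

\begin{proof}
A critical point with $k=3$ lies in the plane of $q_1,q_2,q_3$. At a vertex with $\mu_3<0$ we have $\rho'(0)=\mu_4$, and Table~\ref{tab:events} applies. A vertex without negative weights gives the pyramid.
\end{proof}

\subsection{The Shape of the Faces}

The events are local, and Theorem~\ref{thm:main} describes them locally. Convexity adds the global fact, also noted in~\cite{PSW}, that the two pieces left by a local maximum event belong to different faces.

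\begin{proposition}
Every face of the shrinking map is an open disk. A local maximum event splits a face into two distinct faces.
\end{proposition}

\begin{proof}
The points of $M_\lambda$ labelled by $\ell_1$ alone form an open subset of the cylinder of radius $\lambda$ about $\ell_1$. By convexity, this subset meets each ruling in an interval, possibly empty. It misses the ruling obtained by moving $\ell_1$ away from $\ell_2$ along their common perpendicular, since that ruling is farther than $\lambda$ from $\ell_2$. Cut the cylinder there. Each face becomes a connected open planar set whose vertical sections are intervals, and hence it is a disk.

Just before a local maximum event, the segment $z=0$ of face~$3$ is a crosscut of such a disk, and so it separates the disk. No event joins two faces, so the two sides lie in different faces afterwards.
\end{proof}

\subsection{Convex Sites}

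An extension to convex sites and convex distance functions is stated in~\cite{PSW}. Lemma~\ref{lem:weights} carries over wherever the distance functions are differentiable: their gradients have length one in the dual gauge, and only the triangle inequality was used. The other steps need smoothness and an analogue of Lemma~\ref{lem:two}, which depend on the sites. We make no claim about that extension here.

\end{document}
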